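\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\newcommand{\bpf}{\noindent{\bf Proof:\ \ }}
\newcommand{\epf}{\mbox{}\hfill $\Box$\medskip}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\Da}{\mathrm{Da}}
\newcommand{\Bi}{\mathrm{Bi}}

\begin{document}
\title{\bf The adiabatic tubular reactor has at most three steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of steady states of the adiabatic axial dispersion reactor with equal P\'eclet numbers and one exothermic Arrhenius reaction of order $p\ge1$. By finding the sign of the third derivative of a shooting function at its degenerate critical points, we prove that there are at most three steady states, counted with multiplicity, for all values of the parameters. The response curve is either monotone or exactly S-shaped. The same holds for the catalyst slab and cylinder, with any Biot number.
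\end{abstract}

\section{Introduction and statement of the main results}
An exothermic reaction can sustain several steady states under the same operating conditions. This is the origin of ignition, extinction and hysteresis in chemical reactors and porous catalysts.

For an adiabatic stirred tank, the steady states are the roots of an explicit equation, and an elementary calculation gives at most three. For spatially distributed models the count is much harder. The solutions are not explicit, and the reaction rate is neither monotone nor of fixed convexity.

The basic distributed model is the adiabatic tubular reactor with axial dispersion. When the P\'eclet numbers of heat and mass are equal, the steady concentration is an affine function of the temperature $u$, and
\begin{equation}\label{tube}
\frac1{\Pe}u_{zz}-u_z+\Da\, f(u)=0\quad(0<z<1),\qquad u_z(0)=\Pe\,(u(0)-1),\quad u_z(1)=0,
\end{equation}
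where
\begin{equation}\label{arr}
f(u)=(1+\beta-u)^p\,e^{-\gamma/u}.
\end{equation}
Here $p$ is the reaction order, $\beta>0$ is the adiabatic temperature rise, $\gamma>0$ is the activation energy, and constant factors are absorbed in the Damk\"ohler number $\Da$. A \emph{steady state} is a solution with $0<u\le1+\beta$. The corresponding model of a catalyst pellet \cite{WH,Aris}, with equal Biot numbers of heat and mass, is
\begin{equation}\label{pellet}
u_{rr}+\frac ar u_r+\lambda f(u)=0\quad(0<r<1),\qquad u_r(0)=0,\quad u(1)+\frac1{\Bi}u_r(1)=1,
\end{equation}
where $a=0$ for a slab, $a=1$ for a cylinder, and $0<\Bi\le\infty$.

Multiple solutions of \eqref{tube} were computed by Raymond and Amundson \cite{RA} and by Hlav\'a\v cek and Hofmann \cite{HH}. Conditions for uniqueness, or for the existence of several solutions, were given for such equations by Cohen \cite{Cohen}, Parter \cite{Parter}, and Williams and Leggett \cite{WL}. A study by singularity theory \cite{Dough} finds the same multiplicity pattern as in the stirred tank. More recently, Hastir et al.\ \cite{Hastir} obtained one or three steady states by perturbation from the well mixed limit.

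For \eqref{pellet} with $\Bi=\infty$, Dancer \cite{Dancer} studied large $\gamma$ and showed that the number of solutions in the sphere can be arbitrarily large. Hastings and McLeod \cite{HM} proved that the response curve of the slab is exactly S-shaped when $p$ is a nonnegative integer and $\gamma$ is large. The case $p=0$, where reactant consumption is neglected, is the perturbed Gelfand problem; see \cite{DL,HW,KLO}. Table \ref{tab} lists the ranges in which an exact count has been obtained.

\begin{table}[!htbp]
\centering
\begin{tabular}{lll}
\toprule
Model & Range & Reference\\
\midrule
Tubular reactor & small $\Pe$ & \cite{Hastir}\\
Slab, $\Bi=\infty$ & integer $p$, large $\gamma$ & \cite{HM}\\
Slab, $\Bi=\infty$ & $p=0$, all $\gamma$ & \cite{HW}\\
Cylinder, $\Bi=\infty$ & $p=0$, large $\gamma$ & \cite{DL,KLO}\\
\bottomrule
\end{tabular}
\caption{Earlier results giving at most three steady states.}
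\label{tab}
\end{table}

When the reactant is consumed, all these counts are asymptotic. To our knowledge it has remained open whether three is an upper bound for all values of the parameters. We prove that it is.

\begin{Theorem}\label{main1}
Let $p\ge1$ and $\beta,\gamma,\Pe>0$. For every $\Da>0$, problem \eqref{tube} has at most three steady states, counted with multiplicity. More precisely, one of the following holds.
\begin{description}
\item $(i)$ There is exactly one steady state for every $\Da>0$.
\item $(ii)$ There are $0<\Da_1<\Da_2$ such that there are exactly three steady states for $\Da_1<\Da<\Da_2$, exactly two for $\Da\in\{\Da_1,\Da_2\}$, and exactly one otherwise.
\end{description}
For every $p$ and $\Pe$, case $(ii)$ occurs for some $\beta$ and $\gamma$.
\end{Theorem}

\begin{Theorem}\label{main2}
The same conclusions hold for problem \eqref{pellet}, with $\lambda$ in place of $\Da$, for every $a\in[0,1]$ and every $\Bi\in(0,\infty]$.
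\end{Theorem}

The paper is organized as follows. Section \ref{s2} puts both problems in one form and introduces the shooting function. Section \ref{s3} states a sign theorem for its degenerate critical points and deduces the main results. Section \ref{s4} proves the sign theorem, and Section \ref{s5} discusses the scope of the results.

\section{Preliminaries}\label{s2}
A dot denotes $d/dt$ and a prime denotes $d/du$. Functions of $u$ are evaluated at $u(t)$ unless another argument is shown. We study
\begin{equation}\label{bvp}
\ddot u+k(t)\dot u+\lambda f(u)=0\quad(0<t<L),\qquad \dot u(0)=0,\quad u(L)+\nu\dot u(L)=b
\end{equation}
in two cases, each with a weight $\varrho$ satisfying $\dot\varrho=k\varrho$:
\begin{description}
\item (T) $k=1$, $\varrho=e^t$, $\nu=1$, $L>0$;
\item (P) $k=a/t$, $\varrho=t^a$, $0\le a\le1$, $\nu\ge0$, $L=1$.
\end{description}
The substitution $t=\Pe\,(1-z)$ turns \eqref{tube} into (T), with $L=\Pe$, $\lambda=\Da/\Pe$ and $b=1$. Problem \eqref{pellet} is (P), with $\nu=1/\Bi$ and $b=1$.

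\subsection{The rate function}
\begin{Assumption}\label{ass}
The function $f$ is $C^1$ on $(-\infty,K]$ and $C^\infty$ on $(-\infty,K)$. It is positive on $(0,K)$ and zero on $(-\infty,0]\cup\{K\}$. On $(0,K)$, the function $h=f'/f$ satisfies
\[
h'<0,\qquad\text{and}\qquad 2hh''\le3h'^2\ \text{ wherever }h>0.
\]
Moreover, $0<b<K$.
\end{Assumption}
The function \eqref{arr}, extended by zero to $u\le0$, satisfies this assumption with $K=1+\beta$. Indeed, $h=\gamma/u^2-p/(K-u)$, so $h'<-2\gamma/u^3$, and where $h>0$ we have $2hh''\le12\gamma^2/u^6\le3h'^2$.

Assumption \ref{ass} is in force from now on. The function $h$ has a unique zero $u_*$. On $(0,u_*)$ put
\[
G=1/h,\qquad \kappa=G'>0,\qquad n=\kappa-1,\qquad g=GG''.
\]
Then
\begin{equation}\label{class}
g\ge\frac{\kappa^2}2\ge\max\{2n,0\},\qquad f''=-nf'h,\qquad f'''=f'h^2\big(n(2n+1)-g\big).
\end{equation}
Thus $n$ is strictly increasing. Since $f'(0)=f'(u_*)=0$, there is $u_0\in(0,u_*)$ with $f''>0$ on $(0,u_0)$ and $f''<0$ on $(u_0,u_*]$. Since $G$ is increasing and $\log f\to-\infty$ as $u\to0^+$, we have $G(0^+)=0$. Hence
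\begin{equation}\label{Gu}
G(u)<u\qquad(0<u\le u_0).
\end{equation}

\subsection{The shooting function}
Let $u(t;\rho,\lambda)$ solve the differential equation with $u(0)=\rho$ and $\dot u(0)=0$, and define
\[
d(\rho,\lambda)=u(L)+\nu\dot u(L)-b.
\]
This function is $C^1$ on $[0,K]\times[0,\infty)$ and smooth for $\rho<K$. Put $A=-\dot u$. For $0<\rho<K$ and $\lambda>0$, the function $\varrho A$ is nondecreasing and is positive for $t>0$. The steady states, that is, the solutions of \eqref{bvp} with $0<u\le K$, therefore correspond to the zeros of $d(\cdot,\lambda)$ in $(0,K)$. The \emph{multiplicity} of a steady state is the order of the zero.

We call $(\rho,\lambda)$ a \emph{fold} if $d_\rho=0$, and a \emph{cusp} if $d_\rho=d_{\rho\rho}=0$. These notions do not depend on $b$.

In computations at a fixed $\lambda$ we absorb $\lambda$ in $f$, which preserves Assumption \ref{ass}. In case (P) we put $\varphi=u_\rho$. In case (T) we use the parameter $\eta=\int_0^\rho f$ and put $\varphi=u_\eta$; this change preserves the sign of the first nonzero derivative of $d$. In both cases $\ddot\varphi+k\dot\varphi+f'\varphi=0$. While $\varphi>0$, let
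\[
B=-\dot\varphi/\varphi,\qquad m=f/A,\qquad \delta=B+m-k,\qquad X=Ah,
\]
where $X$ is defined for $u>0$. Then $f'=mX$ and
\begin{equation}\label{basic}
\dot A=(m-k)A,\quad \dot B=f'-kB+B^2,\quad \dot m=-f'-m(m-k),\quad \dot\delta=(B-m)\delta-\dot k.
\end{equation}
Since $\delta\to+\infty$ as $t\to0^+$ and $\dot k\le0$, we have $\delta>0$.

\begin{Lemma}\label{linT}
In case (T), $d_\rho<0$ if $u(L)\le0$. At a fold we have $0<u(L)<u_*$, $\varphi>0$ on $[0,L]$, $B<1$ on $[0,L)$, and $B(L)=1$.
\end{Lemma}
\bpf
Both $A$ and $\varphi$ solve the linearized equation, and their Wronskian is
\begin{equation}\label{wr}
\varphi\dot A-A\dot\varphi=f\varphi-A(\varphi+\dot\varphi)=e^{-t}.
\end{equation}
This gives the first assertion. While $u>0$, the function $\sigma=(\varphi+\dot\varphi)/f$ satisfies
\begin{equation}\label{sigma}
\sigma(0)=f(\rho)^{-2},\qquad \dot\sigma=-e^{-t}f'/f^2,\qquad \varphi=A\sigma+e^{-t}/f.
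\end{equation}
So $\sigma$ increases while $u>u_*$ and strictly decreases afterwards. At a fold $\sigma(L)=0$, hence $\sigma>0$ on $[0,L)$, and the remaining assertions follow.
\epf

The test function in the next proof is the one used in \cite{DL,KLO}.

\begin{Lemma}\label{linP}
In case (P), continue the solution to all $t>0$. Then $u$ has a zero, $\varphi$ has exactly one zero $t_0$, and $\dot\varphi<0$ on $[t_0,\infty)$. In particular, at a fold we have $\varphi>0$ on $[0,1)$ and $\dot\varphi(1)<0$.
\end{Lemma}
\bpf
Since $t^aA$ is nondecreasing and $a\le1$, the function $u$ reaches zero. If $\varphi$ is still positive at that time, then $B=\delta+k>0$. From then on $t^a\dot\varphi$ is a negative constant, so $\varphi$ has a first zero $t_0$.

Suppose that $t_1>t_0$ is the first subsequent zero of $\dot\varphi$. Then $u(t_0)>0$, since otherwise $t^a\dot\varphi$ would be constant after $t_0$. Put $\alpha=t_0A(t_0)$ and $\zeta=\alpha-tA$. We have $\dot\zeta=-tf-(1-a)A\le0$ and
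\[
\varrho(\varphi\dot\zeta-\zeta\dot\varphi)=\int_0^t\varrho\varphi(\alpha f'-2f)\,dt.
\]
The left side vanishes at $t_0$, so the increasing function $\alpha h(u(t))-2$ changes sign before $t_0$. Hence the integral is negative at $t_1$. But the left side at $t_1$ is $\varrho\varphi\dot\zeta\ge0$, a contradiction.
\epf

\begin{Proposition}\label{prop}
In both cases the following statements hold.
\begin{description}
\item $(i)$ $d_\lambda<0$ on $(0,K)\times(0,\infty)$.
\item $(ii)$ $d_\rho>0$ if $\lambda=0$, $\rho=0$ or $\rho=K$. Hence, for each $\lambda_1$, the folds with $\lambda\le\lambda_1$ form a compact subset of $(0,K)\times(0,\infty)$.
\item $(iii)$ If $I\subset(0,K)$ is compact, then $d<0$ and $d_\rho<0$ on $I$ for all large $\lambda$.
\end{description}
\end{Proposition}
\bpf
$(i)$ Let $\omega=\lambda u_\lambda$, so that $\ddot\omega+k\dot\omega+f'\omega=-f$. In case (P), scaling gives $\omega=t\dot u/2$, and $2\lambda d_\lambda=-A-\nu f-\nu(1-a)A<0$ at $t=1$. In case (T),
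\[
-A^2\frac{d}{dt}\frac\omega A=f\omega-A(\omega+\dot\omega)=e^{-t}\int_0^te^tfA\,dt>0.
\]
As $\omega/A\to0$ at $t=0$, we obtain first $\omega<0$ and then $\omega+\dot\omega<0$.

$(ii)$ Here $u$ is constant and $\lambda f'(\rho)\le0$, so $u_\rho\ge1$ and $\dot u_\rho\ge0$.

$(iii)$ In case (P), $u(t;\rho,\lambda)=u(\sqrt\lambda\,t;\rho,1)$. The zeros in Lemma \ref{linP} are simple, hence bounded for $\rho\in I$, and the assertion follows. In case (T), by Lemma \ref{linT} it suffices to bound $\lambda$ when $u(L)>0$. Since $e^tA$ is nondecreasing, we then have $A\le2Ke^L/L$ on $[0,L/2]$. Thus $u\ge\rho/2$ on an interval $[0,t_0]\subset[0,L/2]$ independent of $\lambda$ and of $\rho\in I$. The identity $e^{t_0}A(t_0)=\lambda\int_0^{t_0}e^tf\,dt$ now bounds $\lambda$.
\epf

\section{The multiplicity and number of steady states}\label{s3}
The main step is the following local result.

\begin{Theorem}\label{sign}
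In both cases (T) and (P) the following statements hold.
\begin{description}
\item $(i)$ At a fold, $d_{\rho\rho}<0$ if $\rho\le u_0$, and $d_{\rho\rho}>0$ if $\rho\ge u_*$.
\item $(ii)$ At a cusp, $d_{\rho\rho\rho}>0$, $d_{\rho\lambda}<0$ and $u(L)+\nu\dot u(L)>0$.
\end{description}
\end{Theorem}

Its proof occupies Section \ref{s4}. We first turn it into a global count by continuing the zeros of $d_\rho$ in $\lambda$. Combining a sign condition at multiple zeros with continuation in a parameter is a technique from the theory of limit cycles; see Perko \cite{Perko} and Chen and Liu \cite[Section 3]{CL}.

\begin{Theorem}\label{folds}
There is exactly one cusp $(\rho_c,\lambda_c)$. The other folds form two smooth curves $\rho_-(\lambda)<\rho_+(\lambda)$, $\lambda>\lambda_c$, issuing from it. We have $d_{\rho\rho}<0$ on $\rho_-$ and $d_{\rho\rho}>0$ on $\rho_+$.
\end{Theorem}
\bpf
By Theorem \ref{sign}$(ii)$ and the implicit function theorem, the folds near a cusp form a curve on which $\lambda$ has a nondegenerate minimum. So a double zero of $d_\rho(\cdot,\lambda)$ disappears when $\lambda$ decreases, and splits into two simple zeros when $\lambda$ increases.

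A simple zero at $\lambda_0$ continues as a simple zero on a maximal interval $[\lambda_0,\lambda_1)$. We claim that $\lambda_1=\infty$. Otherwise, by Proposition \ref{prop}$(ii)$, the curve accumulates at a fold with $\lambda=\lambda_1$. This fold is not a cusp, because it is approached by folds with smaller $\lambda$. It is therefore a simple zero, and the curve extends, a contradiction. Two different curves of simple zeros cannot meet.

Suppose that $d_\rho(\cdot,\lambda_0)$ has simple zeros $\rho_1<\rho_2$, with $d_{\rho\rho}>0$ at $\rho_1$ and $d_{\rho\rho}<0$ at $\rho_2$. By Theorem \ref{sign}$(i)$, their continuations satisfy
\[
u_0<\rho_1(\lambda)<\rho_2(\lambda)<u_*\qquad\text{for all }\lambda\ge\lambda_0.
\]
This contradicts Proposition \ref{prop}$(iii)$.

The zeros of $d_\rho(\cdot,\lambda)$ have order at most two, so they are finite in number. If their total multiplicity were at least three, a small increase of $\lambda$ would give at least three zeros, all simple. The signs of $d_{\rho\rho}$ at them alternate, which produces the pair just excluded. So the total multiplicity is at most two for each $\lambda$.

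By Proposition \ref{prop}$(ii)$ and $(iii)$, folds exist, and there is a least value $\lambda_c$ at which one occurs. That fold is a cusp, since a simple zero would persist for smaller $\lambda$. The two curves issuing from it exist for all $\lambda>\lambda_c$ and leave no room for other folds.
\epf

\begin{Theorem}\label{general}
Problem \eqref{bvp} has at most three steady states, counted with multiplicity. The steady states form a smooth curve $\lambda=\lambda(\rho)$, $b<\rho<K$, with $\lambda(b^+)=0$ and $\lambda(K^-)=\infty$. There is $b_*\in(0,K)$ such that:
\begin{description}
\item $(i)$ if $b\ge b_*$, then $\lambda(\rho)$ is strictly increasing;
\item $(ii)$ if $b<b_*$, then $\lambda(\rho)$ has exactly two critical points, a nondegenerate maximum followed by a nondegenerate minimum.
\end{description}
\end{Theorem}
\bpf
The bound follows from Theorem \ref{folds} and Rolle's theorem. We have $d(\rho,0)=\rho-b$ and $d(K,\lambda)=K-b$. Together with Proposition \ref{prop}$(i)$ and $(iii)$, this gives the curve $\lambda(\rho)$ and its limits. Its critical points are the folds at which $d=0$, and there $\lambda_{\rho\rho}=-d_{\rho\rho}/d_\lambda$.

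Let $b_*$ and $b_\pm(\lambda)$ be the values of $u(L)+\nu\dot u(L)$ at the cusp and on $\rho_\pm$, respectively. Then $0<b_*<K$. The functions $b_\pm$ start from $b_*$ and have derivative $d_\lambda<0$. If $b\ge b_*$, there is thus at most one critical point, and $(i)$ follows.

Since $\rho_-<u_*$, Proposition \ref{prop}$(iii)$ gives $\rho_-(\lambda)\to0$ as $\lambda\to\infty$. Also $b_-<\rho_-$. So for $b<b_*$ there is exactly one critical point on $\rho_-$, and it is a nondegenerate maximum. As $\lambda(K^-)=\infty$, another critical point follows it. This one lies on $\rho_+$, is unique, and is a nondegenerate minimum.
\epf

Theorems \ref{main1} and \ref{main2} follow by taking $f$ as in \eqref{arr} and $b=1$. To see that three steady states occur, fix any $\beta,\gamma$ and take $b<b_*$. Replacing $u$ by $u/b$ gives the same problem with boundary value $1$, with $(\gamma,1+\beta)$ replaced by $(\gamma/b,(1+\beta)/b)$, and with $\lambda$ rescaled.

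\section{Proof of Theorem \ref{sign}}\label{s4}
\subsection{The tubular reactor}
Consider a fold in case (T), and define
\[
\tau=\frac A\varphi,\qquad \Lambda=\frac{e^{-t}}{\varphi^2},\qquad y=-\frac{\varphi_\eta}\varphi,\qquad j=-\frac{B_\eta}\Lambda .
\]
By \eqref{wr}, $\dot\tau=\Lambda$ and $\delta=\Lambda/\tau$. We may use $\tau$ in place of $t$ along the solution; a subscript $\tau$ means $\Lambda^{-1}d/dt$. Derivatives in $\eta$ are always taken at fixed $t$. Since $\dot y=B_\eta$, equation \eqref{basic} gives
\begin{equation}\label{yj}
\Lambda_\tau=2B-1,\qquad y_\tau=-j,\qquad \frac{dj}{dt}=-e^tf''\varphi^3,\qquad j(0)=0.
\end{equation}
At $t=L$ we have $d_\eta=\varphi(1-B)$. Therefore $d_{\eta\eta}=\varphi\Lambda j$ at a fold, and $d_{\eta\eta\eta}=\varphi\Lambda j_\eta$ at a cusp.

\medskip\noindent{\bf Statement $(i)$.}
If $\rho\le u_0$, then $j(L)<0$ by \eqref{yj}. For the other case put $\psi=f'/f^2$. By \eqref{sigma} and $\psi'A=-\dot\psi$,
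\[
\sigma_\eta(L)=-\frac{2f'(\rho)}{f(\rho)^4}+\int_0^Le^{-t}\dot\psi\,\sigma\,dt-\int_0^Le^{-2t}\frac{\psi'}f\,dt.
\]
Integrate the middle term by parts, using $\sigma(L)=0$ and $e^{-t}\psi=-\dot\sigma$. This gives
\[
\sigma_\eta(L)=\frac{1-6f'(\rho)}{2f(\rho)^4}+\int_0^Le^{-2t}\,\frac{3f'^2-ff''}{f^4}\,dt.
\]
Since $h'<0$, the integrand is positive. Thus $d_{\eta\eta}=f\sigma_\eta(L)>0$ if $\rho\ge u_*$.

\medskip\noindent{\bf Statement $(ii)$.}
Assume now that the fold is a cusp. Then $u_0<\rho<u_*$ and $j(L)=0$. By \eqref{yj}, $u(L)<u_0$ and $j>0$ on $(0,L)$. Put
\[
W=\tfrac12\tau_\eta,\qquad Z=\tau y,\qquad M=W-Z,\qquad V=-\tau_{\eta\eta}.
\]
Differentiating $\tau=A/\varphi$ and $\dot\tau=\Lambda$ in $\eta$ gives $2W=B+Z$ and $W_\tau=y$. Hence
\begin{equation}\label{WM}
B=W+M=Z+2M,\qquad M_\tau=\tau j,\qquad B_\tau=y+\tau j.
\end{equation}
At $t=L$ we have $\Lambda y=\dot B=f'>0$. As $y$ decreases, $y\ge y_L:=y(L)>0$. Therefore $Z,M>0$ and $Z<W<B\le1$ on $(0,L]$.

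Put $q=\tau j/y\ge0$ and $x=q/(1+q)$. Then $\dot B=\delta Z(1+q)$ and $m=\delta+1-B$, so
\begin{equation}\label{fZ}
Zm\le f'=\delta Z(1+q)+B(1-B)\le(1+q)Bm.
\end{equation}
In particular $X\ge Z$. At $t=L$ we get $X=Z<1$. By \eqref{Gu}, $A<G(u)<u$ there, which is the last inequality in $(ii)$.

Next we prove $d_{\rho\lambda}<0$. With $\omega=\lambda u_\lambda$ and $H=\int_0^te^tf\varphi\,dt$, we have
\[
\frac d{dt}\frac{\lambda B_\lambda}\Lambda=\frac{f'+f''\omega}\Lambda,\qquad \Big(\frac\omega\varphi\Big)_\tau=-H,\qquad \dot H=\frac{m\tau}\Lambda.
\]
Two integrations by parts, using \eqref{yj} and $j(0)=j(L)=0$, yield
\[
\frac{\lambda B_\lambda}\Lambda(L)=\int_0^L\frac{f'}\Lambda\,dt-\int_0^LjH\Lambda\,dt=\int_0^L\frac{f'-Zm}\Lambda\,dt+y_LH(L)>0.
\]
Thus $d_{\rho\lambda}=-u_\rho B_\lambda<0$.

It remains to prove $j_\eta(L)>0$. Put $S=y_\eta+2y^2$. Differentiating $\dot W=\Lambda y$ and $2W=B+\tau y$ in $\eta$, we find
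\begin{equation}\label{SV}
V_\tau=-2S,\qquad \tau S=\Lambda j-V-2My,
\end{equation}
and hence
\begin{equation}\label{Veq}
\tau V_\tau=2V-2\Lambda j+4My.
\end{equation}
At $t=L$ we have $j=y_\tau=M_\tau=0$. There $\dot y=-\Lambda j$ gives $S_\tau=-j_\eta$, and \eqref{SV} gives $\tau S_\tau=S+\Lambda j_\tau$. Consequently
\begin{equation}\label{jeta}
\tau j_\eta=\frac{V+2My}\tau+e^Lf''\varphi^3\qquad\text{at }t=L.
\end{equation}
The last term is positive. We shall bound $V$ from below by a comparison argument.

Write $z_+=\max\{z,0\}$, and define
\[
F=-f''A,\qquad \varepsilon=(1-2W)_+,\qquad w=\frac{(1-x)^2F_+}{\delta Z(\delta+\varepsilon)}.
\]
We need the following expansions at $t=0$. In them $f,f',f''$ are evaluated at $\rho$, and each holds up to a factor $1+O(t^2)$:
\begin{equation}\label{exp}
\begin{gathered}
\tau\approx f^2t\Big(1-\frac t2\Big),\qquad \Lambda\approx f^2(1-t),\qquad y\approx\frac{f'}{f^2},\qquad j\approx-\frac{f''}{f^3}\,t\Big(1+\frac t2\Big),\\
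F\approx-ff''t\Big(1-\frac t2\Big),\qquad \delta+\varepsilon\approx\frac1t\Big(1+\frac t2\Big),\qquad V\approx-\frac{2f''}f\,t\Big(1-\frac t2\Big).
\end{gathered}
\end{equation}
With $\ell=-f(\rho)f''(\rho)/f'(\rho)>0$, they show that both $x$ and $w$ equal $\ell t^2+O(t^4)$.

\begin{Lemma}\label{xw}
On $(0,L]$ we have $0\le w\le x$, and almost everywhere
\[
\dot x\le\delta x+(\delta+\varepsilon)w,\qquad \dot w\le w\,(2\delta-\delta q+\varepsilon-2\varepsilon w).
\]
\end{Lemma}
\bpf
From \eqref{yj} we get $\dot q=\delta q(1+q)+F/(\delta Z)$, that is, $\dot x=\delta x+(1-x)^2F/(\delta Z)$. This proves the first differential inequality, with equality where $F>0$. Where $F\le0$ we have $w=0$, so it suffices to consider the initial interval on which $F>0$.

There $F=nfh^2A$ with $n>0$, so $F/f'=nX$. By \eqref{class}, $\dot n=-gX\le-2nX$. Since $\dot A/A=\delta-B$, we obtain
\[
\frac{\dot F}F\le\delta-B-X+\frac{2F}{f'}.
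\]
We also have
\[
(\delta+\varepsilon)w=\frac{F\delta Z}{\dot B^2},\qquad \frac d{dt}\log(\delta Z)=2B-1-\delta q,\qquad \ddot B=F+(2B-1)\dot B.
\]
Therefore
\[
\frac d{dt}\log\big((\delta+\varepsilon)w\big)\le\delta+1-3B-\delta q-X-2F\Big(\frac1{\dot B}-\frac1{f'}\Big).
\]
By \eqref{fZ} and $1-B\ge\varepsilon$,
\[
F\Big(\frac1{\dot B}-\frac1{f'}\Big)=(\delta+\varepsilon)w\,\frac{(1+q)B(1-B)}{f'}\ge(\delta+\varepsilon)w\,\frac{1-B}{\delta+1-B}\ge\varepsilon w.
\]
Now $\dot\delta=-\delta(\delta+1-2B)$ and $\dot W=\delta Z$. If $W<1/2$, then
\[
-\frac d{dt}\log(\delta+\varepsilon)=\frac{\delta(\delta+\varepsilon+2W-4M)}{\delta+\varepsilon}\le\delta+2W.
\]
Using $X\ge Z=2W-B$, we get $\dot w/w\le2\delta-\delta q+1-2B-2\varepsilon w$, and here $1-2B\le\varepsilon$. If $W>1/2$, then $\varepsilon=0$ and $B>1/2$, so $\dot w/w\le2\delta-\delta q+2-5B\le2\delta-\delta q$. This proves the second differential inequality.

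Finally, the ratio $r=w/x$ tends to $1$ as $t\to0$ and satisfies $\dot r/r\le(\delta+\varepsilon)(1-r)$ on the interval where $F>0$. Hence $r\le1$.
\epf

\begin{Lemma}\label{Vpos}
$V\ge-\frac12My$ at $t=L$.
\end{Lemma}
\bpf
Define
\[
\Lambda^+=\int_0^\tau(2W-1)_+\,d\tau,\qquad \tilde\Lambda=\Lambda-\Lambda^+,\qquad \tilde V=V+2\tau^2\int_0^\tau\frac{\Lambda^+j}{\tau^3}\,d\tau.
\]
Then $\tilde\Lambda_\tau=2M-\varepsilon$. So $\tilde\Lambda=\Lambda$ while $W\le1/2$, and $\tilde\Lambda$ increases afterwards. Thus $\mu=\Lambda/\tilde\Lambda$ is positive, and $\mu\varepsilon=\varepsilon$. Equation \eqref{Veq} holds with $\tilde V,\tilde\Lambda$ in place of $V,\Lambda$. It follows that $\chi=\tau\tilde V/(\tilde\Lambda y)$ satisfies
\[
\dot\chi=\Phi(t,\chi):=\delta\big((3+q)\chi-2q\big)+\varepsilon\chi+2\mu M(2-\chi).
\]
The constant $2$ is a subsolution, since $\Phi(t,2)=6\delta+2\varepsilon>0$. Let
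\[
\chi_0=x+x^2+w.
\]
Wherever $\chi_0\le2$, Lemma \ref{xw} and the identity $(3+q)(x+x^2)-2q=x(1+2x)$ give
\[
\Phi(t,\chi_0)-\dot\chi_0\ge2\delta w(q-x)+\varepsilon\big[(x-w)+(x-w)^2+w^2\big]\ge0.
\]
So $\min\{\chi_0,2\}$ is a locally Lipschitz subsolution on $(0,L]$.

The function $\Phi$ is affine in $\chi$, with coefficient $3/t+O(1)$. By \eqref{exp}, $\chi=2\ell t^2+O(t^4)$, so $\chi-\chi_0=O(t^4)$. Multiplying $\chi-\min\{\chi_0,2\}$ by the integrating factor, which is of order $t^{-3}$, we obtain a nondecreasing function that tends to zero at $t=0$. Hence $\chi\ge\min\{\chi_0,2\}\ge0$, and $\tilde V(L)\ge0$.

Let $T=\tau(L)$. Since $B(L)=1$, we have $2W(L)-1=Ty_L$. Since $W_\tau\ge y_L$, it follows that $2W-1\le y_L(2\tau-T)$. Therefore
\[
\Lambda^+\le\frac{y_L}4\big((2\tau-T)_+\big)^2\le\frac{y_L\tau^4}{4T^2},
\]
and
\[
V(L)\ge-2T^2\int_0^T\frac{\Lambda^+j}{\tau^3}\,d\tau\ge-\frac{y_L}2\int_0^T\tau j\,d\tau=-\frac12M(L)\,y_L .
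\]
\epf

Lemma \ref{Vpos} and \eqref{jeta} give $j_\eta(L)>0$. This proves Theorem \ref{sign} in case (T).

\subsection{The slab and the cylinder}
Consider a fold in case (P). By Lemma \ref{linP}, $\varphi>0$ on $[0,1)$. Let $\partial=\varphi^{-1}\partial_\rho$, so that $\partial u=1$, $\partial A=B$ and $\frac d{dt}\partial=\partial\frac d{dt}+B\partial$. With $C=\partial B$ and $Q=\partial C$, we get
\begin{equation}\label{CQ}
\dot C=f''+(3B-k)C,\qquad \dot Q=f'''+(4B-k)Q+3C^2.
\end{equation}
The function $J=\varrho\varphi^3C=\varrho(\dot\varphi\varphi_\rho-\varphi\dot\varphi_\rho)$ is smooth up to $t=1$. It satisfies $J(0)=0$ and $\dot J=\varrho f''\varphi^3$. Moreover,
\begin{equation}\label{Jd}
J(1)=\dot\varphi(1)\,d_{\rho\rho}\ \text{ at a fold},\qquad J_\rho(1)=\dot\varphi(1)\,d_{\rho\rho\rho}\ \text{ at a cusp},
\end{equation}
where $\dot\varphi(1)<0$. If $\rho\le u_0$, then $J(1)>0$, which gives the first half of $(i)$.

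Recall that $\varrho\dot\varphi=-\int_0^t\varrho f'\varphi\,dt$. If $\rho\le u_*$, then $B>0$ on $(0,1)$, and we put $t_1=0$. If $\rho>u_*$, then $B$ has a unique zero $t_1\in(0,1)$, is negative before it and positive after it, and $f'>0$ at $t_1$. In this case $u>0$ on $[0,t_1]$, because $m=\delta+k-B>0$ there.

\begin{Lemma}\label{DG}
While $\varphi>0$ and $u>0$, we have
\[
\Delta:=2m+X-4k>0,\qquad \Gamma:=X(2m+B)-2mB\ge0.
\]
\end{Lemma}
\bpf
By \eqref{basic} and $\dot X=X(m-k)-h'A^2$,
\begin{align*}
\dot\Delta&=-(m+k)\Delta-h'A^2-4(\dot k+k^2),\\
\dot\Gamma&=(B-m-\tfrac12X)\Gamma+\tfrac12BX\Delta-h'A^2(2m+B).
\end{align*}
Here $h'<0$, $\dot k+k^2=a(a-1)/t^2\le0$ and $2m+B=\delta+m+k>0$. As $t\to0$, we have $m=(a+1)/t+O(t)$, $\Delta=2(1-a)/t+O(t)$ and $\Gamma=O(t^2)$. The first equation therefore gives $\Delta>0$. The second preserves $\Gamma\ge0$ wherever $BX\ge0$. The only other possibility is $B<0<X$, and then $\Gamma>0$ directly.
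\epf

Put $E=A\,\partial\delta=AC+f'-mB$ and $\Theta=B-m+2\delta$. Then $E=O(t^2)$ as $t\to0$, and
\begin{equation}\label{Eeq}
\dot E=(B-m)E+2\delta AC=\Theta E-2\delta(f'-mB).
\end{equation}

\begin{Lemma}\label{start}
If $\rho>u_*$, then $E(t_1)<0$ and $C(t_1)<0$.
\end{Lemma}
\bpf
On $(0,t_1)$ we have $B<0$. Let $\Omega=E-B^2+(\min\{B+\delta,0\})^2$. Where $B+\delta\ge0$,
\[
\dot\Omega-\Theta\Omega=-2m(B+\delta)(X-B)+B^2(B-m)\le B^3<0.
\]
Here we used $X-B\ge-B^2/(2m+B)$, which is $\Gamma\ge0$, and $2(B+\delta)\le2m+B$. Where $B+\delta\le0$,
\[
\dot\Omega-\Theta\Omega=-\delta^2(3\delta+k)-2\dot k(B+\delta)<0.
\]
Since $\Omega=O(t^2)$ and $\Theta=(1-a)/t+O(t)$, it follows that $E(t_1)=\Omega(t_1)<0$. Finally, $AC=E-f'<0$ at $t_1$.
\epf

For $t>t_1$ and $u>0$, define
\[
\vartheta=\frac BX,\qquad s=-\frac{BC}{f'h}.
\]
By \eqref{class}, \eqref{basic} and \eqref{CQ},
\begin{equation}\label{sdot}
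\dot s=nB+s\Big(4B-2k+\frac m\vartheta-(2n+1)X\Big).
\end{equation}

\begin{Lemma}\label{quarter}
Suppose that $t_1<t_2\le1$, $C<0$ on $(t_1,t_2)$, and $J(t_2)=0$. Then $u(t_2)>0$ and $1<\vartheta(t_2^-)\le\infty$. Moreover, $0<s<1/4$ and $\vartheta>1/2$ on $(t_1,t_2)$.
\end{Lemma}
\bpf
By \eqref{Eeq} and Lemma \ref{start}, the function $\varphi E\exp(\int m\,dt)$ is negative and decreasing on $(t_1,t_2)$. If $\varphi(t_2)=0$, then $J=O((t_2-t)^4)$. So in all cases $\varphi AC\to0$ at $t_2$, and the limit of $\varphi E$ is $f'\varphi+m\dot\varphi<0$. Hence $m(t_2)>0$, that is, $u(t_2)>0$, and $\vartheta(t_2^-)>1$.

If $\varphi(t_2)>0$, then $s(t_2)=0$. If $\varphi(t_2)=0$, then $C=-f''(t_2-t)/4+O((t_2-t)^2)$ and $B\sim1/(t_2-t)$, so $s\to(1-\kappa)/4$. Thus $s<1/4$ near $t_2$.

The inequality $E<0$ reads $s>\vartheta(1-\vartheta)$. So $\vartheta\ne1/2$ wherever $s\le1/4$. Suppose that $t_3$ is the last time in $(t_1,t_2)$ with $s=1/4$. Then $\vartheta>1/2$ on $[t_3,t_2)$. The inequality $\Gamma\ge0$ gives $X+2m/\vartheta\ge2m$, so by \eqref{sdot}, at $t_3$,
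\[
4\dot s=2\kappa(2B-X)+X+\frac m\vartheta-2k\ge\frac\Delta2>0.
\]
This contradicts the choice of $t_3$. Hence $s<1/4$, and therefore $\vartheta>1/2$, throughout $(t_1,t_2)$.
\epf

\noindent{\bf Statement $(i)$.}
Let $\rho\ge u_*$ and suppose that $J(1)\ge0$. We have $C<0$ just after $t_1$: by Lemma \ref{start} if $\rho>u_*$, and by $f''(u_*)<0$ if $\rho=u_*$. So Lemma \ref{quarter} applies to the first zero $t_2>t_1$ of $J$. If $\rho>u_*$, then $\vartheta\to0$ as $t\to t_1$, a contradiction. If $\rho=u_*$, then as $t\to0$,
\[
f'(u)\sim c\,t^2,\qquad B\sim\frac{c\,t^3}{a+3},\qquad C\sim\frac{f''(u_*)\,t}{a+1},\qquad\text{where }c=-\frac{f(u_*)f''(u_*)}{2(a+1)}.
\]
Thus $s\to2/(a+3)>1/4$, again a contradiction. Hence $J(1)<0$, and $d_{\rho\rho}>0$ by \eqref{Jd}.

\medskip\noindent{\bf Statement $(ii)$.}
At a cusp, $u_0<\rho<u_*$ and $t_1=0$. Let $t_2$ be the first positive zero of $J$. Then $u(t_2)<u_0$, and $u(t_2)>0$ by Lemma \ref{quarter}. So $J>0$ after $t_2$, which forces $t_2=1$.

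Lemma \ref{quarter} and \eqref{Gu} give $\nu A<G(u)<u$ at $t=1$, since $B(1)=1/\nu$ when $\nu>0$. By scaling, $\lambda\varphi_\lambda=t\dot\varphi/2$, and hence
\[
2\lambda d_{\rho\lambda}=\big(1+\nu(1-a)\big)\dot\varphi(1)-\nu f'\varphi(1)<0.
\]

By \eqref{Jd}, it remains to show that $J_\rho(1)<0$. On $(0,1)$ consider
\[
U=Q+4(n+2s)\frac{BC}A+\frac{C^2}{2B}.
\]
The function $\varrho\varphi^4U$ tends to $0$ as $t\to0$. As $t\to1$, the last two terms of $U$ contribute nothing to the limit, and $\varrho\varphi^4Q=J_\rho-3J\varphi_\rho/\varphi\to J_\rho(1)$. So it suffices to prove $DU<0$, where $D=d/dt-(4B-k)$.

Put $N=-C/(Bh)=sm/(X\vartheta^2)>0$. Equations \eqref{class}, \eqref{basic} and \eqref{CQ} give
\begin{align*}
DQ&=f'h^2\,\big[n(2n+1)-g+3sN\big],\\
D(C^2/B)&=f'h^2\,\big[2nN+sN-N^2\big],\\
D(-BC/A)&=f'h^2\,\big[n\vartheta+\vartheta(1-\vartheta)N\big].
\end{align*}
Also $-BC/A=sf'h^2/X$ and $\dot n=-gX$. By \eqref{sdot} and $\Delta>0$,
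\[
\dot s\ge X\big[n\vartheta+s(4\vartheta-2n-\tfrac32)+\vartheta(1-\vartheta)N\big].
\]
Collecting terms, with $\xi=2\vartheta-1>0$, we obtain
\[
\frac{DU}{f'h^2}\le-\xi n^2-\xi(n+4s)^2+\xi^2N(n+4s)-\frac{N^2}2-\frac{sN}2-4s^2+(1-4s)\big[(1-4s)n-g\big].
\]
The last term is nonpositive, by \eqref{class} and $0<s<1/4$. If $\xi\le1$, then
\[
\xi^2N(n+4s)\le\frac{N^2}2+\xi(n+4s)^2.
\]
If $\xi>1$, we write $\Gamma\ge0$ as $2m(\vartheta-1)\le\vartheta X$, which gives $(\xi^2-1)N\le2s$. Hence
\[
\xi^2N(n+4s)\le(N+2s)\,|n+4s|\le\frac{N^2}2+2s^2+\xi(n+4s)^2.
\]
In both cases $DU\le-2s^2f'h^2<0$. This completes the proof of Theorem \ref{sign}.
\epf

\section{Discussion}\label{s5}
We have shown that the adiabatic tubular reactor, the catalyst slab and the catalyst cylinder have the multiplicity pattern of the adiabatic stirred tank. Each has one cusp, at most three steady states and at most one hysteresis loop. Apart from the regularity and end conditions in Assumption \ref{ass}, the proof uses only that $\log f$ is strictly concave and has nonpositive Schwarzian derivative where it increases. It therefore also covers several reactants, with rate $e^{-\gamma/u}\prod_i(K_i-u)^{p_i}$ and $p_i\ge1$.

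For $0<p<1$, the bound three still holds for steady states without a dead zone, because $f$ can be modified near $K$ without affecting finitely many such states. We have not counted the states with a dead zone. The result does not extend to the sphere, by \cite{Dancer}. With wall cooling, or with unequal P\'eclet or Biot numbers, the model no longer reduces to one equation, and our argument does not apply. It would be interesting to find sharp bounds in those cases.

\begin{thebibliography}{99}
\bibitem{Aris} R. Aris, \emph{The Mathematical Theory of Diffusion and Reaction in Permeable Catalysts}, Vol.~I, Clarendon Press, Oxford, 1975.
\bibitem{CL} L. Chen and C. Liu, The discontinuous planar piecewise linear system with two nodes has at most two limit cycles, arXiv:2506.07716 (2025).
\bibitem{Cohen} D. S. Cohen, Multiple stable solutions of nonlinear boundary value problems arising in chemical reactor theory, \emph{SIAM J. Appl. Math.} 20 (1971), 1--13.
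\bibitem{Dancer} E. N. Dancer, On the structure of solutions of an equation in catalysis theory when a parameter is large, \emph{J. Differential Equations} 37 (1980), 404--437.
\bibitem{Dough} R. C. Dougherty, \emph{Multiplicity Behavior of Adiabatic Tubular Reactors}, Ph.D. thesis, Drexel University, 1993.
\bibitem{DL} Y. Du and Y. Lou, Proof of a conjecture for the perturbed Gelfand equation from combustion theory, \emph{J. Differential Equations} 173 (2001), 213--230.
\bibitem{HM} S. P. Hastings and J. B. McLeod, The number of solutions to an equation from catalysis, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 101 (1985), 15--30.
\bibitem{Hastir} A. Hastir, F. Lamoline, J. J. Winkin and D. Dochain, Analysis of the existence of equilibrium profiles in nonisothermal axial dispersion tubular reactors, \emph{IEEE Trans. Automat. Control} 65 (2020), 1525--1536.
\bibitem{HH} V. Hlav\'a\v cek and H. Hofmann, Modeling of chemical reactors XVI. Steady state axial heat and mass transfer in tubular reactors, \emph{Chem. Eng. Sci.} 25 (1970), 173--185.
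\bibitem{HW} S.-Y. Huang and S.-H. Wang, Proof of a conjecture for the one-dimensional perturbed Gelfand problem from combustion theory, \emph{Arch. Ration. Mech. Anal.} 222 (2016), 769--825.
\bibitem{KLO} P. Korman, Y. Li and T. Ouyang, On the perturbed Gelfand equation from combustion theory, arXiv:1612.07722 (2016).
\bibitem{Parter} S. V. Parter, Solutions of a differential equation arising in chemical reactor processes, \emph{SIAM J. Appl. Math.} 26 (1974), 687--716.
\bibitem{Perko} L. M. Perko, Rotated vector fields, \emph{J. Differential Equations} 103 (1993), 127--145.
\bibitem{RA} L. R. Raymond and N. R. Amundson, Some observations on tubular reactor stability, \emph{Can. J. Chem. Eng.} 42 (1964), 173--177.
\bibitem{WH} P. B. Weisz and J. S. Hicks, The behaviour of porous catalyst particles in view of internal mass and heat diffusion effects, \emph{Chem. Eng. Sci.} 17 (1962), 265--275.
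\bibitem{WL} L. R. Williams and R. W. Leggett, Unique and multiple solutions of a family of differential equations modeling chemical reactions, \emph{SIAM J. Math. Anal.} 13 (1982), 122--133.
\end{thebibliography}

\end{document}
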